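# Generalized Kloosterman sheaves: a short proof of the monodromy theorem and a correction to the eigensheaf theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yun attached a sheaf on a moduli stack of bundles to each epipelagic datum. His two main theorems say that it is a Hecke eigensheaf and that the monodromy of its eigenvalue at 0 is given by Lusztig's bijection. We prove the monodromy theorem in full by a positivity argument with one character of a Hecke algebra. We also shorten the construction of the eigenvalues. The eigensheaf theorem is false as stated: we give a counterexample for $U_3$ and prove a corrected version.

## 1. Statements

### 1.1 Setting

We use the setting of [Y], and the numbering of its January 2014 version.

Let $k=\mathbb F_q$ and $\Lambda=\overline{\mathbb Q}_\ell\cong\mathbb C$. Fix $q^{1/2}$ and a nontrivial character $\psi$ of $k$. Let $X=\mathbb P^1$ and $X^\circ=X-\{0,\infty\}$. Let $\tilde X^\circ\to X^\circ$ be the cover $t=z^e$, where $e\mid q-1$.

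The quasi-split group $G$ over $X^\circ$ is defined by a split reductive group with almost simple derived group and a pinned automorphism of order $e$. Its centre contains no split torus. Put ${}^LG=\hat G\rtimes\mu_e$.

Let $P_\infty\supset P_\infty^+\supset P_\infty^{++}$ begin the Moy–Prasad filtration of a standard parahoric $P=P_\infty$ at $\infty$. Put $L=P_\infty/P^+_\infty$ and $\mathfrak v=P^+_\infty/P^{++}_\infty$. Let $S\subset\mathfrak v^*$ be the open set of *stable* functionals, those with closed $L$-orbit and finite stabilizer. We assume $S\neq\emptyset$.

Let $P_0$ be the opposite parahoric at $0$, let $\tilde P_0$ be its normalizer, and put $P_0^{ss}=\ker(P_0\to L^{ab})$. The group $H=\tilde P_0/P_0^{ss}\times\mathfrak v$ acts on $\mathrm{Bun}=\mathrm{Bun}_G(P_0^{ss},P_\infty^{++})$. The orbit of the trivial bundle $\star$ is an open substack $U\cong H$.

As in [Y], a character $\chi$ of $(\tilde P_0/P_0^{ss})(k)$ enters through its multiplicative rank one local system $\mathcal L_\chi$. Put $\mathcal L=\mathcal L_\chi\boxtimes\langle\,,\rangle^*\mathrm{AS}_\psi$ on $H\times S$, and let $A$ be its extension by zero to $\mathrm{Bun}\times S$. Yun allows any base scheme over $S$; that case follows from ours by pullback.

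For $V\in\mathrm{Rep}\,\hat G$, let $\mathrm{IC}_V$ be the Satake sheaf of weight zero. For $x\in\tilde X^\circ(Y)$, the Hecke correspondence gives a functor
$$T_{V,x}K=p_{2!}(p_1^*K\otimes \mathrm{IC}_V)$$
on complexes over $\mathrm{Bun}\times Y$. We use the usual formalism [HNY, §2]. These functors commute with base change, with the action of $H$, and with tensoring by complexes on $Y$. There are compatible isomorphisms
$$T_{V,x}T_{V',x}\cong T_{V\otimes V',x},\qquad T_{V,\zeta x}\cong T_{V^\zeta,x}\ \ (\zeta\in\mu_e),\qquad T_{V,x}T_{V',y}\cong T_{V',y}T_{V,x}.\tag{1}$$
For $x=y$, the last is induced by $V\otimes V'\cong V'\otimes V$. We omit $x$ when it is the universal point.

### 1.2 Results

**Theorem 1.** *There are local systems $E^V$ on $\tilde X^\circ\times S$, pure of weight zero, with $T_VA\cong A\otimes E^V$. The functor $V\mapsto E^V$ is monoidal and $\mu_e$-equivariant, compatibly with (1).*

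For split $G$, let $u_P$ be the unipotent class of $\hat G$ that Lusztig attaches to the two-sided cell containing the longest element of the Weyl group of $L$.

**Theorem 2** (the monodromy theorem, [Y, Theorem 4.7]). *Let $G$ be split, $\chi=1$ and $\phi\in S(k)$. Let $\mathrm{Kl}$ be any $\hat G$-local system on $X^\circ_{\bar k}$ with $\mathrm{Kl}^V\cong E^V_\phi$ for all $V$. Then its monodromy at $0$ is tame and is given by the class $u_P$.*

Such a local system exists by Theorem 3(b) below.

The last isomorphism in (1) gives an isomorphism of local systems on $\tilde X^\circ\times\tilde X^\circ\times S$,
$$b:E^V_x\otimes E^{V'}_y\to E^{V'}_y\otimes E^V_x .$$
If $b$ is the usual flip, then $V\mapsto E^V$ is symmetric and defines an ${}^LG$-local system on $X^\circ\times S$. Theorem 1 is then exactly the eigensheaf theorem [Y, Theorem 3.5]. The proof in [Y] takes this compatibility to be formal, but it can fail.

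**Theorem 3.**

(a) *For $G=U_3$ with $L=SO_3$ and $\chi=1$, no $GL_3$-local system has the $E^V$ as its associated local systems. This holds both over $S_{\bar k}$ and over a suitable point $\phi\in S(k)$.*

(b) *For all $G,P,\chi$ and every $\phi\in S(\bar k)$, there is an ${}^LG$-local system $\mathrm{Kl}$ on $X^\circ_{\bar k}$ with $\mathrm{Kl}^V\cong E^V_\phi$, naturally in $V$ and $\mu_e$-equivariantly.*

(c) *Suppose that, for one $\phi$, the local system constructed in (b) has finite cyclic centralizer in $\hat G$. Then $b$ is the flip, and [Y, Theorem 3.5] holds as stated over every base.*

So we do not prove the eigensheaf theorem as printed, because it is false. Theorems 1 and 3(b),(c) replace it.

### 1.3 Earlier work and what is new

Heinloth, Ngô and Yun [HNY] treated the Iwahori case. Jakob and Yun [JY] extract Langlands parameters from more general rigid data using factorizable module categories. Chen–Yi [CY] and Xu–Yi [XY] study de Rham and $p$-adic versions when the Kac coordinate $s_0$ is positive.

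The only proof of Theorem 2 for all $P$ that I know is Yun's. It compares two monoidal Serre quotients of a category of perverse sheaves, one given by truncated convolution. It then applies Bezrukavnikov's Tannakian criterion twice and identifies the unipotent class by the main theorems of [B].

Our proof uses none of these steps. We keep Yun's Hecke action at $0$ but record only dimensions. These form a character of a Hecke algebra, whose restriction to the centre is determined by the short Proposition 6. From Gaitsgory's central sheaves we need only their trace functions and the unipotence of monodromy. The idea of reading monodromy from weights is Deligne's, and is also used in [HNY] and [B].

In Theorem 1, the support lemma follows Yun's argument. After it, one Artin vanishing and the duality between $V$ and $V^*$ suffice. This removes the ample line bundle, Faltings's theorem on Picard groups, and the perversity argument along the curve.

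Theorems 1 and 2 are proved in §§2–3, independently of §§4–5. No lemma of [Y] is assumed.

## 2. Proof of Theorem 1

Let $\mathcal G$ be the smooth affine model of $G$ over $X$ with $\mathcal G(\mathcal O_0)=\tilde P_0$ and $\mathcal G(\mathcal O_\infty)=P_\infty^+$. Then $\mathrm{Bun}/H=\mathrm{Bun}_{\mathcal G}$.

Let $\xi$ be the barycentre of the facet of $P$. The affine roots take values in $\frac1m\mathbb Z$ at $\xi$, where $1/m$ is their least positive value. The root group $U_\alpha$ lies in $P_0$ when $\alpha(\xi)\le0$. The weight spaces of $\mathfrak v$ with nonzero weight are the images $\mathfrak v_\alpha$ of the $U_\alpha$ with $\alpha(\xi)=1/m$.

Put $\Gamma=G(\bar k[t^{\pm1}])\cap\tilde P_0$. The Birkhoff decomposition [HNY, Proposition 1.1] gives
$$\mathrm{Bun}_{\mathcal G}(\bar k)=\Gamma\backslash G(\bar k((t^{-1})))/P_\infty^+ .$$
Each double coset contains an element $nl$, where $l\in L$ and $n\in G(\bar k[t^{\pm1}])$ normalizes the maximal split torus.

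**Lemma 4.** *Let $\phi\in S(\bar k)$. Every $(\mathfrak v,\phi^*\mathrm{AS}_\psi)$-equivariant complex on $\mathrm{Bun}$ has zero stalks outside $U$.*

*Proof.* Suppose the stalk at a point above $nl$ is nonzero, and put $\nu=n^{-1}\xi-\xi$. Let $\mathfrak v_\alpha$ have weight negative on $\nu$. Then $(n\alpha)(\xi)<1/m$, so $(n\alpha)(\xi)\le0$ and $nU_\alpha n^{-1}\subset\Gamma\cap P_0^{ss}$. Hence $l^{-1}\mathfrak v_\alpha$ fixes our point, and equivariance forces $\phi$ to vanish on it.

Thus all weights occurring in $l\phi$ are $\le0$ on $\nu$. Take a cocharacter $\lambda$ that is a positive multiple of $\nu$. Then $\lim_{s\to\infty}\lambda(s)l\phi$ exists. It lies in the closed orbit $L\phi$ and is fixed by $\lambda$. Stabilizers are finite, so $\nu=0$. Therefore $nl\in\Gamma$, and the point lies in $U$. ∎

Since $U\cong H$, for any $Y$ over $S$ the functor $E\mapsto A\otimes E$ is an equivalence from $D^b_c(Y)$ to $(H,\mathcal L)$-equivariant complexes on $\mathrm{Bun}\times Y$. Its inverse is restriction to $\star$. So $T_VA=A\otimes E^V$ for a complex $E^V$. By (1), the functor $V\mapsto E^V$ is monoidal and $\mu_e$-equivariant.

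The modifications of $\star$ at $x$ form the affine Grassmannian $\mathrm{Gr}_x$. Those lying in $U$ have a unique trivialization as $\mathcal G$-bundles. They therefore form the group ind-scheme $\mathfrak G_x=\mathcal G(X-\bar x)$, where $\bar x$ is the image of $x$ in $X$. The map to $U\cong H$ is the homomorphism $f$ given by evaluation at $0$ and $\infty$. By base change,
$$E^V_{x,\phi}=R\Gamma_c(\mathfrak G_x,\ \mathrm{IC}_V\otimes f^*\mathcal L_\phi).\tag{2}$$

Sections of an affine scheme over an affine curve form an ind-affine ind-scheme. So the perverse sheaf in (2) has affine support. By Artin vanishing, $E^V_{x,\phi}$ lies in degrees $\ge0$. By [D1], it has weights $\le0$ at closed points.

A monoidal functor preserves duals, so the dual of $E^V_{x,\phi}$ is $E^{V^*}_{x,\phi}$. The dual thus obeys the same bounds. Hence $E^V$ is a sheaf, pointwise pure of weight zero.

Finally, specialization maps between stalks are morphisms of monoidal functors on the rigid category $\mathrm{Rep}\,\hat G$. They are therefore invertible: the inverse at $V$ is the transpose of the map at $V^*$. So $E^V$ is lisse. ∎

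## 3. Proof of Theorem 2

### 3.1 Standard inputs

Let $W$ be the affine Weyl group, as a Coxeter group. Let $C_w$ be the Kazhdan–Lusztig basis of its Hecke algebra $\mathcal H$, with
$$C_xC_y=\sum_w h_{x,y,w}C_w,\qquad h_{x,y,w}\in\mathbb N[v^{\pm1}].$$
Put $a(w)=\max_{x,y}\deg h_{x,y,w}$. Lusztig's $\mathbb C$-algebra $J$ has basis $t_w$. The coefficient of $t_w$ in $t_xt_y$ is that of $v^{a(w)}$ in $h_{x,y,w}$.

Let $d$ be the longest element of the Weyl group $W_P$ of $L$, and let $|d|$ be its length. Then $C_d^2=\pi C_d$ with $\deg\pi=|d|$. Let $\Sigma$ be the set of longest elements of the double cosets $W_P\backslash W/W_P$. The span of the $C_w$ with $w\in\Sigma$ is $C_d\mathcal H\cap\mathcal HC_d$.

For $V\in\mathrm{Rep}\,\hat G_{ad}$, let $z_V\in\mathcal H$ be Bernstein's central element, and write
$$z_VC_d=\sum_{w\in\Sigma}n_{V,w}(v)\,C_w .$$

We quote four facts.

**Cells** [L1]. If $w\le_Ly$, then $a(w)\ge a(y)$, with equality exactly when $w\sim_Ly$. Right descent sets are constant on left cells. Each left cell contains one distinguished involution $\delta$, and $t_wt_\delta$ equals $t_w$ if $w\sim_L\delta$ and $0$ otherwise. The mirror statements also hold. The element $d$ is distinguished, and $a(d)=|d|$. There is a homomorphism
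$$\varphi:\mathcal H\to J[v^{\pm1}],\qquad \varphi(C_x)=\sum_\delta\sum_{w\sim_L\delta}h_{x,\delta,w}t_w .$$

**The definition of $u_P$** [L2, Theorems 4.2 and 4.8]. Let $\eta_P$ be a Jacobson–Morozov cocharacter of $u_P$. Let $M$ be a simple $J$-module with $t_dM\neq0$. Then there is a semisimple $s\in\hat G_{ad}$, commuting with $\eta_P$, such that each $\varphi(z_V)$ acts on $M[v^{\pm1}]$ by $\mathrm{tr}(s\,\eta_P(v),V)$.

This is the central character of Lusztig's module with parameter $(u_P,s,\rho)$. He uses the extended group $W\rtimes\Omega$, whose asymptotic algebra is $J\rtimes\Omega$, so every simple $J$-module occurs in one of his modules. Other sign conventions only change $s$.

**Nearby cycles** [G]; see also [Z, §7]. As $x\to0$, the Grassmannian $\mathrm{Gr}_x$ degenerates to the partial affine flag variety $\mathrm{Fl}$ of $P_0$. The nearby cycles $Z_V$ of $\mathrm{IC}_V$ form a $P_0$-equivariant perverse sheaf with unipotent inertia action. Its trace function is $z_V*1_{P_0}$. The parahoric statement follows from the Iwahori one by proper pushforward.

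For $w\in\Sigma$, let $\mathrm{IC}_w$ be the weight zero intersection complex of the corresponding Schubert variety in $\mathrm{Fl}$. Let $v$ act on Grothendieck groups of Weil sheaves by $[-1](-\frac12)$. For $V\in\mathrm{Rep}\,\hat G_{ad}$, the function–sheaf dictionary gives
$$\pi\,[\mathrm{IC}_x*\mathrm{IC}_y]=\sum_wh_{x,y,w}[\mathrm{IC}_w],\qquad [Z_V]=\sum_wn_{V,w}[\mathrm{IC}_w].\tag{3}$$

**Weights** [D1, 1.8.4]. For a local system of weight zero on a curve, the $j$-th graded piece of the monodromy filtration at a puncture is pure of weight $j$.

### 3.2 The Hecke action at 0

**Proposition 5.** *The monodromy of $\mathrm{Kl}$ at $0$ is unipotent, hence tame. Let $\eta$ be its Jacobson–Morozov cocharacter. There are integers $\theta_w\ge0$, for $w\in\Sigma$, with $\theta_d=1$ and*
$$\sum_wh_{x,y,w}\theta_w=\pi\,\theta_x\theta_y\qquad(x,y\in\Sigma),\tag{4}$$
$$\sum_wn_{V,w}\theta_w=\mathrm{tr}(\eta(-v),V)\qquad(V\in\mathrm{Rep}\,\hat G_{ad}).\tag{5}$$

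*Proof.* Since $\chi=1$, the sheaf $A_\phi$ descends to $\mathrm{Bun}_G(P_0,P_\infty^{++})$. There the Hecke correspondence extends over $x=0$. It gives a functor $T_C$ for each $P_0$-equivariant complex $C$ on $\mathrm{Fl}$, compatibly with convolution.

Locally in the smooth topology, $p_1$ is a projection and $p_1^*K\otimes C$ is an external product. The same holds in the family over $\mathbb A^1$. Also, $p_2$ is proper on supports. Verdier duality $\mathbb D$ and nearby cycles $\Psi$ therefore satisfy
$$\mathbb D\,T_CK=T_{\mathbb DC}\mathbb DK,\qquad T_{Z_V}A_\phi=\Psi(T_VA_\phi)=A_\phi\otimes\Psi E^V_\phi.\tag{6}$$
The second identity is Galois-equivariant. So inertia acts unipotently on $\Psi E^V_\phi$ for every $V\in\mathrm{Rep}\,\hat G$.

Now restrict to the neutral components of $\mathrm{Fl}$ and of the moduli stack. There the image of $U$ is the single free orbit $\mathfrak v\cdot\star$. As in §2, Lemma 4 gives $T_CA_\phi=A_\phi\otimes R_\phi(C)$ for a monoidal functor
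$$R_\phi(C)=R\Gamma_c\big(\mathcal G(X-0),\ C\otimes f^*\phi^*\mathrm{AS}_\psi\big).$$
Here $f$ is evaluation at $\infty$ with values in $\mathfrak v$.

Again $R_\phi(\mathrm{IC}_w)$ has degrees $\ge0$ and weights $\le0$. By Lemma 4, $\mathbb DA_\phi$ is a shift and twist of $A_{-\phi}$. By (6), the dual of $R_\phi(\mathrm{IC}_w)$ is then $R_{-\phi}(\mathrm{IC}_w)$, which obeys the same bounds. So $R_\phi(\mathrm{IC}_w)$ is a vector space in degree zero, pure of weight zero. Let $\theta_w$ be its dimension. Since $\mathrm{IC}_d$ is the unit, $\theta_d=1$.

Apply $R_\phi$ to (3), and replace each Frobenius eigenvalue of weight $j$ by $(-v)^j$. This operation respects tensor products and is $\mathbb Z[v^{\pm1}]$-linear. The first identity in (3) becomes (4).

By (6), $R_\phi(Z_V)=\Psi E^V_\phi$. By Deligne's theorem, its weight $j$ part has the dimension of the $j$-th weight space of $\eta$ on $V$. So the second identity becomes (5). ∎

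### 3.3 Positivity

**Proposition 6.** *Let numbers $\theta_w\ge0$ satisfy (4) and $\theta_d=1$. Then there is a semisimple $s\in\hat G_{ad}$ commuting with $\eta_P$ such that*
$$\sum_wn_{V,w}\theta_w=\mathrm{tr}(s\,\eta_P(v),V)\qquad(V\in\mathrm{Rep}\,\hat G_{ad}).$$

*Proof.* Every $w\in\Sigma$ satisfies $w\le_Ld$ and $w\le_Rd$. So $a(w)\ge|d|$, and
$$B=\{w\in\Sigma:a(w)=|d|\}$$
is the intersection of the left and right cells of $d$. The $t_w$ with $w\in B$ form a basis of $t_dJt_d$.

Suppose $\theta_x\ne0$, and let $\delta\sim_Lx$ be distinguished. It is an involution with the same right descents as $x$, so $\delta\in\Sigma$. Since $t_xt_\delta=t_x$, we have $\deg h_{x,\delta,x}=a(x)$. There is no cancellation on the left of (4). Taking $y=\delta$ gives $a(x)\le\deg\pi=|d|$. Thus $\theta$ is supported on $B$.

The coefficient of $v^{|d|}$ in (4) now says that $t_w\mapsto\theta_w$ is a character of $t_dJt_d$. Let $M$ be a simple quotient of the cyclic module $Jt_d\otimes_{t_dJt_d}\mathbb C_\theta$, and let $m\ne0$ be the image of its generator. The formula for $\varphi$ gives $\varphi(z_V)t_d=\sum_{w\in B}n_{V,w}t_w$. Hence
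$$\varphi(z_V)m=\Big(\sum_wn_{V,w}\theta_w\Big)m .$$
Since $t_dm=m$, the definition of $u_P$ gives the claim. ∎

By Propositions 5 and 6, the semisimple elements $\eta(-v)$ and $s\,\eta_P(v)$ are conjugate in $\hat G_{ad}$ for all $v\in\mathbb C^\times$. Conjugate $\eta$ into a maximal torus containing $s$ and $\eta_P$. One Weyl group element $w$ then satisfies $w\eta(-v)=s\,\eta_P(v)$ for infinitely many $v$, hence for all $v$. Dividing by the value at $v=1$ gives $w\eta=\eta_P$.

A unipotent class is determined by its Jacobson–Morozov cocharacter, and $\hat G$ and $\hat G_{ad}$ have the same unipotent classes. This proves Theorem 2. ∎

## 4. The counterexample: Theorem 3(a)

Let $q$ be odd, $e=2$, $\chi=1$ and
$$G=\{g\in GL_3:{}^tg(-z)\,g(z)=1\}.$$
Let $P_\infty$ consist of the $g$ regular at $\infty$ with $g(\infty)\in SO_3$. Then $\tilde P_0$ consists of the $g$ regular at $0$. The coefficient of $z^{-1}$ identifies $\mathfrak v$ with the symmetric matrices, and the trace form identifies $\mathfrak v^*$ with $\mathfrak v$. A symmetric matrix with distinct eigenvalues is stable. This is the case $n=3$, $m=2$ of [Y, §6].

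Choose $\alpha,\beta\in k$ with $\alpha^2+\beta^2$ a nonsquare, and let $\lambda\in\mathbb F_{q^2}$ be its square root. Take $x=1/2$ and
$$\phi=\begin{pmatrix}\alpha&\beta&0\\ \beta&-\alpha&0\\0&0&0\end{pmatrix},$$
with eigenvalues $0,\pm\lambda$. A $GL_3$-local system would give $\det E^{\mathrm{St}}\cong E^{\det}$, with $E^{\mathrm{St}}$ of rank three. We compute both sides by (2).

An element $g\in\mathfrak G_x$ in the Schubert variety of $\wedge^r\mathrm{St}$ has a simple pole at $x$ with residue of rank $r$, and $g^{-1}$ is regular there. (With the opposite convention, dualize the representations.) Unitarity makes $g$ regular at $-x$. So $g=1+p/(z-x)$, and unitarity says exactly that $p={}^tp=p^2$. The image of $g$ in $\mathfrak v$ is $p$.

For $r=3$ we get $p=1$. So **Frobenius acts on $E^{\det}_{x,\phi}$ by $\psi(\mathrm{tr}\,\phi)=1$.**

For $r=1$, the matrix $p$ is the orthogonal projection onto a non-isotropic line $[y]\in\mathbb P^2$, and $\mathrm{IC}_{\mathrm{St}}=\Lambda[2](1)$. Put $\psi_n=\psi\circ\mathrm{Tr}_{\mathbb F_{q^n}/k}$. The trace of the $n$-th power of Frobenius on $E^{\mathrm{St}}_{x,\phi}$ is
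$$\tau_n=q^{-n}\sum_{[y]\in\mathbb P^2(\mathbb F_{q^n}),\ y\cdot y\ne0}\psi_n\Big(\frac{\phi y\cdot y}{y\cdot y}\Big),$$
in agreement with [Y, Proposition 6.7(1)].

The conic $Q_c:\phi y\cdot y=c\,y\cdot y$ has $q^n+1+\epsilon_n(c)q^n$ points over $\mathbb F_{q^n}$. Here $\epsilon_n(c)$ is $0$ for a smooth conic, $1$ for two rational lines, and $-1$ for two conjugate lines. The isotropic points of $Q_c$ do not depend on $c$, and $\sum_c\psi_n(c)=0$. Therefore
$$\tau_n=\sum_{c\in\{0,\pm\lambda\}\cap\mathbb F_{q^n}}\epsilon_n(c)\psi_n(c).$$

The lines of $Q_0$ have field of definition $k(\lambda)$, so $\epsilon_n(0)=(-1)^n$. Hence $\tau_1=\tau_3=-1$.

The eigenvectors $(\beta,\pm\lambda-\alpha,0)$ have squared lengths $\nu_\pm=2\lambda(\lambda\mp\alpha)$. Their norm $\nu_+\nu_-=4\beta^2\lambda^2$ is a nonsquare in $k$, so $\nu_\pm$ are nonsquares in $\mathbb F_{q^2}$. In the eigenbasis, $Q_{\pm\lambda}$ is $2\nu_\mp y_\mp^2+y_3^2=0$. Thus $\epsilon_2(\pm\lambda)=-1$. Since $\lambda$ has trace zero, $\tau_2=1-1-1=-1$.

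By Newton's identity, **Frobenius on $E^{\mathrm{St}}_{x,\phi}$ would have determinant**
$$\tfrac16(\tau_1^3-3\tau_1\tau_2+2\tau_3)=-1 .$$
This is the required contradiction over $k$.

For $\phi'=\mathrm{diag}(0,1,-1)$, the same count gives Frobenius eigenvalues $1,\ \epsilon\psi(1),\ \epsilon\psi(-1)$, where $\epsilon$ is the quadratic character of $-2$. Their product is $1$. So $\det E^{\mathrm{St}}\otimes(E^{\det})^{-1}$ has different Frobenius eigenvalues at two rational points of the geometrically connected variety $\tilde X^\circ\times S$. It is therefore nontrivial over $\bar k$ as well. ∎

## 5. The correction: Theorem 3(b),(c)

Work over $\bar k$ and fix $(x,\phi)$. Put $F(V)=E^V_{x,\phi}$. This is a monoidal functor to vector spaces, and it sends the symmetry of $\mathrm{Rep}\,\hat G$ to $b$. The argument below is in the spirit of [JY]. Step 2 adapts a remark in [B, §2].

**Step 1: the two evaluation pairings agree.** Let $\mathrm{ev}:F(V^*)\otimes F(V)\to\Lambda$ be the perfect pairing induced by evaluation. Define $\omega_V\in\mathrm{Aut}\,F(V)$ by
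$$\mathrm{ev}(b(m\otimes m'))=\mathrm{ev}(m'\otimes \omega_Vm).\tag{7}$$
Evaluating (7) on the coevaluation element gives $\mathrm{tr}\,\omega_V=\dim V$. We claim that $\omega_V=1$, and may assume $V$ irreducible.

Write $K_V=\mathrm{IC}_V\otimes f^*\mathcal L_\phi$, and let $\iota$ be inversion on $\mathfrak G_x$. The stalk of $T_VT_{V^*}A$ at $\star$ is computed on chains of two modifications. By Lemma 4, only chains staying in $U$ contribute. These form $\mathfrak G_x\times\mathfrak G_x$, and the identification with $F(V)\otimes F(V^*)$ is the Künneth isomorphism.

A map $V\otimes V^*\to\mathbf 1$ acts through restriction to the chains with trivial composite, which are the pairs $(g,g^{-1})$. So the left side of (7) equals $\kappa(m\cup\iota^*m')$ for some
$$\kappa\in H^0_c(\mathfrak G_x,K_V\otimes\iota^*K_{V^*})^*=\mathrm{Hom}(K_V,\mathbb D\iota^*K_{V^*}).$$
The pairing $\mathrm{ev}(m'\otimes m)$ has the same form, as we see by exchanging $V$ and $V^*$ and applying $\iota$. The Hom space has dimension at most one, since both perverse sheaves are simple. So $\omega_V$ is a scalar.

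As $b^2=1$, we have $\omega_{V^*}=\omega_V^{-1}$. On the other hand, both scalars equal the positive number $\dim V/\dim F(V)$. Thus $\omega_V=1$.

**Step 2: a symmetric fibre functor.** Consider pairs $(M,\beta)$, where $M$ is a finite-dimensional vector space and the isomorphisms
$$\beta_V:M\otimes F(V)\to F(V)\otimes M$$
are natural in $V$ and satisfy $\beta_{V\otimes V'}=(1\otimes\beta_{V'})(\beta_V\otimes1)$. These pairs form a rigid abelian monoidal category [M]. Its forgetful functor $\Phi$ is exact, faithful and monoidal. The functor $F$ lifts to $\tilde F(V)=(F(V),b)$.

Let $\mathcal C$ be the full subcategory of subquotients of the objects $\tilde F(V)$. It is closed under tensor products and duals. By the definition of a subobject, and because $b^2=1$, the map $b$ respects subobjects in each variable. So it induces isomorphisms $M\otimes N\to N\otimes M$ in $\mathcal C$. These can be computed from the $\beta$ of $M$ or from the inverse $\beta$ of $N$. They are therefore well defined and natural in both variables. They make $\mathcal C$ and $\tilde F$ symmetric.

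A subquotient of $\tilde F(V)$ is killed by $\wedge^{\dim V+1}$, and $\mathcal C$ has a tensor generator. By Deligne's theorem [D2, 7.1 and 6.20], a rigid abelian symmetric category over $\Lambda$ with these properties and $\mathrm{End}(\mathbf 1)=\Lambda$ has a symmetric fibre functor $\Phi'$. It identifies $\mathcal C$ with $\mathrm{Rep}\,Q$ for a closed subgroup $Q\subset\hat G$, and $\tilde F$ with restriction.

Formula (7) defines an automorphism $\omega_M$ of $\Phi(M)$, natural in $M\in\mathcal C$. By Step 1 and naturality, $\omega_M=1$. Its trace is the categorical dimension of $M$, so $\dim\Phi(M)=\dim\Phi'(M)$.

An exact linear functor from $\mathrm{Rep}\,Q$ to finite-dimensional vector spaces has the form $M\mapsto(M\otimes I)^Q$, with $I$ an injective rational $Q$-module. The module $I$ is determined by its socle, and hence by the dimensions of the functor on simple objects. Therefore $\Phi\cong\Phi'$ as linear functors.

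**Step 3: the local system.** An element $\gamma\in\pi_1(X^\circ_{\bar k})$ lifts to a path from $x$ to some $\zeta x$. Transport gives isomorphisms $\gamma_V:F(V)\to F(V^\zeta)$, natural and monoidal in $V$. They are morphisms in $\mathcal C$, because $b$ is defined on $\tilde X^\circ\times\tilde X^\circ$ and we may move the first point alone.

Applying $\Phi'$ to the $\gamma_V$ gives an element $\rho(\gamma)\in{}^LG$ above $\zeta$. The map $\rho$ is a homomorphism whose image commutes with $Q$. The isomorphism $\Phi\cong\Phi'$ identifies the representations associated with $\rho$ with the $E^V_\phi$, naturally and $\mu_e$-equivariantly. In particular $\rho$ is continuous. This proves (b).

Under the hypothesis of (c), the group $Q$ is finite cyclic. Every object of $\mathcal C$ is then a sum of tensor powers of one invertible object $M$. On the line $\Phi(M)\otimes\Phi(M)$, both $b$ and the flip are the identity. So they agree on all of $\mathcal C$. Two maps of local systems on the connected variety $\tilde X^\circ\times\tilde X^\circ\times S$ that agree at one point agree everywhere. This proves (c). ∎
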